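# Power operations on Tate cohomology: a complete formula and a rigidity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Langer constructed Dyer–Lashof operations on the mod $p$ Tate cohomology of a finite group and identified them in non-negative degrees. We determine them in all negative degrees, for every finite group and every prime. We find exactly which $Q_s$ are non-zero on $\hat H^{-1}$, and we prove a vanishing range governed by the depth of the cohomology ring. We show that Langer's $E_\infty$-algebra is the topological Tate construction, which answers his question. Finally, we compute all $E_\infty$-maps between these algebras over $\overline{\mathbb F}_p$. In particular, the algebra determines the $p$-fusion system of the group.

## 1. Introduction

All groups called $G$ or $G'$ are finite of order divisible by $p$. Coefficients are in $k=\mathbb F_p$ unless stated otherwise. For $p$ odd put $q=2(p-1)$. For $p=2$ put $q=1$ and $P^i=\mathrm{Sq}^i$.

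The operation $Q_s$ lowers cohomological degree by $sq$. The *excess* of $Q_sa$ is $2s+|a|$ for $p$ odd and $s+|a|$ for $p=2$. Operations of negative excess vanish, and excess zero gives the $p$-th power [May]. Thus only the $Q_s$ with $s\ge1$ can be non-zero in negative degrees.

### Previous results

Langer's main theorem [La, Theorem 1.1] constructs operations $Q_s$ and $\beta Q_s$ on $\hat H^*(G)$ from an $E_\infty$-structure on the cochains of a complete resolution. They are natural for injective homomorphisms and satisfy the Cartan and Adem relations. In degrees $\ge0$ one has $Q_{-i}=P^i$ for $i\geq 0$, and $Q_s=0$ for $s>0$.

In negative degrees he computes several examples and proves the following.

* There is a Künneth formula. For a product of $r$ groups of order divisible by $p$, operations of excess less than $r-1$ vanish [La, 1.6, 1.8].
* For $p=2$, the operation $Q_s$ is non-zero on $\hat H^{-1}(G)$ whenever $s$ is a positive multiple of the order of a Sylow subgroup [La, 5.3].

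Benson and Carlson [BC] had shown that products of negative-degree classes vanish if $H^*(G)$ has depth at least two. Salomonsson [Sa] relates the operations to a description of negative Tate cohomology by joins.

McClure [Mc] constructed an $E_\infty$-structure on the Tate spectrum $k^{tG}$. Nikolaus and Scholze [NS, I.3.1] characterised the multiplicative structure of the Tate construction uniquely; see [Ra] for a recent generalisation. Langer leaves open whether his operations agree with the topological ones [La, 1.5].

To my knowledge, these are the best previous general results on the questions treated here.

### New results

Let $\varphi$ be the canonical generator of $\hat H^{-1}(G)$. Tate duality is the perfect pairing defined by $ya=\langle y,a\rangle\varphi$ for $y\in H^n(G)$ and $a\in\hat H^{-1-n}(G)$. Knowing $Q_s$ in negative degrees is therefore equivalent to knowing its transposes
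$$Q_s^*:H^{n+sq}(G)\longrightarrow H^n(G).$$

Let $\pi=\langle\sigma\rangle$ be cyclic of order $p$. Let $t$ be a polynomial generator of $H^*(\pi)$, so that $|t^{p-1}|=q$. For $g\in G$ with $g^p=1$, define
$$m_g:\pi\times C_G(g)\to G,\qquad(\sigma^i,h)\mapsto g^ih.$$
For $y\in H^{n+sq}(G)$, let $y_{g,s}\in H^n(C_G(g))$ be the coefficient of $t^{s(p-1)}$ in the Künneth expansion of $m_g^*y$. Put
$$\Theta_s(y)=(-1)^s\sum_{[g],\ g^p=1}\operatorname{cor}_{C_G(g)}^G(y_{g,s}),$$
where the sum is over conjugacy classes. Let $\chi$ be the antipode of the Steenrod algebra.

**Theorem A (the formula).** *For every $G$, every $p$ and every $s\ge1$,*
$$Q_s^*=\sum_{i\ge0}\chi(P^i)\circ\Theta_{s+i}.$$
*For $p$ odd, $\beta Q_s$ is $Q_s$ followed by the Bockstein, up to the sign convention for the latter.*

The sum is finite on each class, and involves only ordinary cohomology.

Next, let $S$ be a Sylow $p$-subgroup of $G$ and let $C=\Omega_1Z(S)$, of rank $c$. Modulo nilpotents, $H^*(C)$ is the symmetric algebra on the dual of $C$. For a suitable basis, the image of $H^*(S)$ in this algebra is
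$$k[y_1^{p^{j_1}},\dots,y_c^{p^{j_c}}],\qquad j_1\ge\dots\ge j_c\ge0; \tag{1}$$
see [Ku, §2.5]. Put $N=p^{j_1}+\dots+p^{j_c}$.

**Theorem B (exact non-vanishing).**

1. *$Q_s\varphi\neq0$ if and only if $s\ge N$ and $p^{j_c}$ divides $s$.*
2. *Every non-zero class of negative degree supports infinitely many non-zero $Q_s$. One of them has excess at most $2N-1$, or at most $N-1$ if $p=2$. This bound is optimal for every $G$.*

For example, for $SU(3,4)$ at $p=2$ the exponents in (1) are $8,8$ [Ku, §2.6]. So $Q_s\varphi\ne0$ exactly for $s=16,24,32,\dots$. The earlier result gives only the multiples of $64$.

Write $k^{hG}=C^*(BG;k)$.

**Theorem C (uniqueness).** *Let $k^{hG}\to A$ be a map of $E_\infty$-$k$-algebras with $H^*(A)\cong\hat H^*(G)$ as $H^*(G)$-algebras. Then either all Dyer–Lashof operations vanish on $H^{<0}(A)$, or $A\simeq k^{tG}$ under $k^{hG}$, uniquely up to contractible choice. Langer's algebra is equivalent to $k^{tG}$.*

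**Theorem D (depth).** *Let $d=\operatorname{depth}H^*(G)$ and $|a|<0$, and let $e$ be the excess of $Q_sa$. Then $Q_sa=0$ if $e<d-1$. For $p$ odd, $\beta Q_sa=0$ if $e\le d-1$.*

By Duflot's theorem [Du], $d\ge c$. So Theorem D contains Langer's vanishing result for products, and it also applies to indecomposable groups.

The last theorem is a converse to naturality for injective homomorphisms. Call a map $f:(BG')^\wedge_p\to BG^\wedge_p$ a *monomorphism* if $f^*$ makes $H^*(G')$ a finitely generated $H^*(G)$-module. These maps form a union of components of the mapping space, denoted $\operatorname{Mono}$.

**Theorem E (rigidity).** *For $k=\overline{\mathbb F}_p$ there is an equivalence*
$$\operatorname{Map}_{E_\infty\text{-}k\text{-alg}}(k^{tG},k^{tG'})\simeq\operatorname{Mono}\big((BG')^\wedge_p,\,BG^\wedge_p\big).$$
*It sends a monomorphism $f$ to the unique extension of $f^*:k^{hG}\to k^{hG'}$. Consequently:*

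1. *Over either $\mathbb F_p$ or $\overline{\mathbb F}_p$, the Tate $E_\infty$-algebras of $G$ and $G'$ are equivalent if and only if the $p$-fusion systems of $G$ and $G'$ are isomorphic.*
2. *If $G$ and $G'$ are $p$-groups, the mapping space is $\coprod_{[\rho]}BC_G(\rho G')$, taken over $G$-conjugacy classes of injective homomorphisms $\rho:G'\to G$. In particular, a $p$-group is determined by its Tate $E_\infty$-algebra.*

Mandell [Man] proved the corresponding theorem for ordinary cochains, and we use it. The new point is that no map from $k^{hG}$ is part of the data: every map of Tate algebras automatically preserves the ordinary cochains.

## 2. Proof of Theorem A

Since $\sum\chi(P^i)$ is inverse to $\sum P^i$, the formula is equivalent to
$$\Theta_s=\sum_{i\ge0}P^iQ^*_{s+i}\qquad(s\ge1). \tag{2}$$
We prove this by a double coset calculation in a wreath product, in the spirit of Kahn and Priddy [KP].

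### 2.1. The operations as transfers

Let $W$ be the standard free $k\pi$-resolution of $k$, with generators $e_j$. Let $w_j\in H^j(\pi)$ be the dual classes, so that $w_{sq}=t^{s(p-1)}$. For $p$ odd, a product of two $w_j$ of odd index is zero.

Let $F\to k$ be a resolution by finitely generated free $kG$-modules. The norm identifies $F_G$ with $F^G$, and
$$H_n(F^G)=H_n(G)=\hat H^{-1-n}(G).$$
Choose a $(\pi\times G)$-equivariant chain map $\theta:W\otimes F^{\otimes p}\to F$ lifting the identity of $k$. Here $G$ acts diagonally on $F^{\otimes p}$, and $\pi$ acts trivially on the target. For an $n$-cycle $a\in F^G$ put
$$D_j(a)=[\theta(e_j\otimes a^{\otimes p})],$$
with $D_j=0$ for $j<0$.

We use Langer's result [La, Proposition 3.3] that his operations in negative degrees are those defined by $\theta$. His operad $\mathcal B$ is written in terms of the dual complex of $F$. With the standard normalisation [May], the result says
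$$Q_sa=(-1)^s\nu_nD_{sq-(p-1)n}(a), \tag{3}$$
where $\nu_n\in k^\times$ depends only on $p$ and $n$. For $\beta Q_s$ the index of $D$ is lowered by one.

We may take $F$, $W$ and $\theta$ to be reductions of their integral versions. The assertion about the Bockstein then follows from [May, Proposition 2.3(v)].

We will not track units that depend only on $p$ and $n$; their product is determined in §2.4. For $p$ odd, $4$ divides $q$, so the degrees $n+sq$ and $sq-(p-1)n$ are independent of $s$ modulo $4$. Hence the Koszul signs below, and the signs comparing the Tate and Kronecker pairings, are units of this kind.

Put $\Gamma=G^p\rtimes\pi$. Let $\Delta=\pi\times G$ be the diagonal subgroup and $\mathrm{pr}:\Delta\to G$ the projection. The complex $V=W\otimes F^{\otimes p}$ is a free $k\Gamma$-resolution of $k$. The norms of $G^p$ and of $G$ give isomorphisms
$$V_\Gamma\cong W\otimes_\pi(F^G)^{\otimes p},\qquad V_\Delta\cong W\otimes_\pi(F^{\otimes p})^G.$$
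The transfer $V_\Gamma\to V_\Delta$ is a sum over representatives of $\Delta\backslash\Gamma=G\backslash G^p$. Under these isomorphisms it is therefore induced by the inclusion $(F^G)^{\otimes p}\subset(F^{\otimes p})^G$. Also, $\theta$ induces $\mathrm{pr}_*$. Dualising gives
$$\langle y,D_ja\rangle=\langle z,e_j\otimes a^{\otimes p}\rangle,\qquad z:=\operatorname{cor}_\Delta^\Gamma(\mathrm{pr}^*y). \tag{4}$$

Fix $y\in H^{n+sq}(G)$. We compute the coefficient of $w_{sq}$ in $\operatorname{res}_\Delta z$ in two ways.

### 2.2. The double coset formula

If $U\le\Delta$ does not contain $\pi$, then $\operatorname{cor}_U^\Delta=0$. Indeed, $\pi U\cong\pi\times U$, so restriction from $\pi U$ to $U$ is onto. Since $\operatorname{cor}\circ\operatorname{res}=p=0$, the transfer from $U$ to $\pi U$ vanishes.

Thus only the $\pi$-fixed points of $\Gamma/\Delta=G^p/G$ contribute to the double coset formula for $\operatorname{res}_\Delta z$. Let $\sigma$ act on $G^p$ by
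$$(g_0,\dots,g_{p-1})\mapsto(g_1,\dots,g_{p-1},g_0).$$
Normalising $g_0=1$, the fixed points are represented uniquely by
$$\gamma_g=(1,g,\dots,g^{p-1}),\qquad g^p=1.$$
The group $G$ permutes them by conjugating $g$. The stabiliser of $\gamma_g\Delta$ in $\Delta$ is $\pi\times C_G(g)$.

We have $\gamma_g^{-1}\sigma\gamma_g=(g,\dots,g)\sigma$, and $\gamma_g$ commutes with $C_G(g)$. So on the stabiliser, the map $h\mapsto\mathrm{pr}(\gamma_g^{-1}h\gamma_g)$ is $m_g$. It follows that
$$\operatorname{res}_\Delta z=\sum_{[g],\ g^p=1}(1\otimes\operatorname{cor}_{C_G(g)}^G)\,m_g^*y. \tag{5}$$
The coefficient of $w_{sq}$ is $(-1)^s\Theta_s(y)$.

### 2.3. Steenrod's formula

For $x\in H^m(G)$, let $\wp(x)\in H^{pm}(\Gamma)$ be the external $p$-th power. We use the following standard facts [SE, Chapters VII–VIII].

The class $w_j\wp(x)$ is represented, up to a Koszul sign, by $w_j\otimes x^{\otimes p}$. Every class of $H^*(\Gamma)$ is a sum of such classes and a transfer from $G^p$, and $\wp$ is linear modulo these transfers. Finally,
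$$\operatorname{res}_\Delta\wp(x)=c_m\sum_i(-1)^iw_{(p-1)m-iq}\times P^ix+\cdots, \tag{6}$$
where $c_m\in k^\times$ depends only on $p$ and $m$. The omitted terms occur only for $p$ odd, and involve $w_j$ of odd index.

We can therefore write
$$z=\sum_m w_{|y|-pm}\,\wp(x_m)+\operatorname{cor}_{G^p}^\Gamma z',\qquad x_m\in H^m(G),$$
with $x_m=0$ if $pm>|y|$.

The last summand restricts to zero on $\Delta$, since its restriction is a transfer from $1\times G$. It also pairs to zero with $e_j\otimes a^{\otimes p}$. Indeed, the transfer of that cycle to $G^p$ is $(\sum_i\sigma^ie_j)\otimes a^{\otimes p}$, and $\sum_i\sigma^ie_j$ is a boundary in $W$.

So for $a\in H_m(G)$, equation (4) gives
$$\langle y,D_{|y|-pm}a\rangle=\pm\langle x_m,a\rangle^p=\pm\langle x_m,a\rangle.$$
If $m=n-iq$, then $|y|-pm=(s+i)q-(p-1)m$. By (3), $x_m$ equals $(-1)^{s+i}Q^*_{s+i}y$ times a unit depending only on $p$ and $m$.

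By (6), the coefficient of $w_{sq}$ in $\operatorname{res}_\Delta z$ is
$$\sum_i(-1)^ic_{n-iq}P^ix_{n-iq}.$$
The omitted terms of (6) contribute nothing, because their multiples by any $w_j$ are zero or have odd index. Comparison with (5) gives
$$\Theta_s(y)=\sum_{i\ge0}\kappa_{n-iq}\,P^iQ^*_{s+i}(y), \tag{7}$$
where each $\kappa_m\in k^\times$ depends only on $p$ and $m$.

### 2.4. The constants

We verify (2) directly for $G=C_p$. For $p$ odd,
$$\hat H^*(G)=k[v^{\pm1},\xi]/(\xi^2),\qquad |v|=2,\quad|\xi|=1.$$
Up to a fixed unit, the Tate pairing extracts the coefficient of $\xi v^{-1}$. For $p=2$, take $|v|=1$ and omit $\xi$ throughout.

Put $\ell=v+v^p$ and $Q=\sum_sQ_s$. For $\epsilon\in\{0,1\}$ and $m\in\mathbb Z$, the Cartan formula gives $Q(\xi^\epsilon v^m)=\xi^\epsilon\ell^m$, expanded in descending powers of $v$.

The classes $y=\xi^\epsilon v^r\ell^m$ with $0\le r<p$ and $m\ge0$ form an inhomogeneous basis of $H^*(G)$. The coefficient of $v^{-1}$ in $v^r\ell^{m-m'-1}$ is $1$ if $m'=m$ and $r=p-1$, and is $0$ otherwise. Hence
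$$Q^*y=\delta_{r,p-1}\,\xi^\epsilon v^m,\qquad\sum_iP^iQ^*y=\delta_{r,p-1}\,\xi^\epsilon\ell^m.$$

On the other hand, $\sum_s\Theta_s(\xi^\epsilon f(v))$ is obtained from
$$\xi^\epsilon\sum_{\lambda\in k}f(v+\lambda t)$$
by imposing $t^{p-1}=-1$. Under this relation,
$$\ell(v+\lambda t)=\ell(v),\qquad\sum_\lambda(v+\lambda t)^r=\delta_{r,p-1}\quad(0\le r<p).$$
So $\sum_s\Theta_s(y)=\delta_{r,p-1}\xi^\epsilon\ell^m$ as well. Taking homogeneous components proves (2) for $C_p$.

The system (2) is triangular, so it determines the $Q_s^*$ uniquely. Comparing with (7), we get $\kappa_nQ_s=Q_s$ on $\hat H^{-1-n}(C_p)$ for all $s$. Since $Q$ is non-zero on this group, $\kappa_n=1$. The $\kappa_n$ do not depend on $G$, so (7) is (2) for every $G$. ∎

## 3. Consequences of the formula

**Proof of Theorem B.** (1) Restriction to $S$ is injective, commutes with $Q_s$, and is bijective on $\hat H^{-1}$. So we may assume $G=S$.

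For $y\in H^{sq}(S)$, Theorem A gives $\langle y,Q_s\varphi\rangle=\Theta_s(y)$, since the other terms vanish for degree reasons. In degree zero the transfer is multiplication by the index. Hence only central elements contribute, and
$$\langle y,Q_s\varphi\rangle=(-1)^s\sum_{g\in C}\bar y(g).$$
Here $\bar y$ is the image of $y$ in the algebra (1), a polynomial of degree $s(p-1)$.

The sum over $C$ of a monomial $\prod_i y_i^{m_ip^{j_i}}$ is non-zero exactly when each $m_i$ is a positive multiple of $p-1$. Therefore $Q_s\varphi\ne0$ exactly when $s=\sum_i n_ip^{j_i}$ with all $n_i\ge1$. Since $p^{j_c}$ divides every $p^{j_i}$, these are the multiples of $p^{j_c}$ that are at least $N$.

(2) Let $0\ne a\in\hat H^{-1-n}(G)$, and choose $y\in H^n(G)$ with $ya=\varphi$. For each $s$ in part (1), the Cartan formula gives
$$0\ne Q_s\varphi=\sum_iP^i(y)\,Q_{s+i}(a).$$
The sum runs over $0\le i\le n/2$, or over $0\le i\le n$ if $p=2$. So infinitely many operations are non-zero on $a$. Taking $s=N$ gives the bound on the excess. By part (1), the bound is attained by $a=\varphi$. ∎

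The operations do not commute with transfers in general [La, 1.9]. The formula gives a useful case in which they do.

**Corollary 3.1.** *If $E$ is a maximal elementary abelian $p$-subgroup of $G$, then $\operatorname{cor}_E^G$ commutes with all $Q_s$ in negative degrees.*

*Proof.* By the double coset formula, $\operatorname{res}_E\Theta_s(y)$ is a sum of transfers from the groups $C_E(g)$. The sum is indexed by the $E$-conjugacy classes of elements $g\in G$ with $g^p=1$. In ordinary cohomology, transfers to $E$ from proper subgroups vanish. If $C_E(g)=E$, then $g\in E$ by maximality. Hence $\operatorname{res}_E\Theta_s=\Theta_s\operatorname{res}_E$. Apply Theorem A and transpose. ∎

## 4. Localisation and uniqueness

We now work in the $\infty$-category of modules over $R=k^{hG}$, with tensor products over $R$. Put $T=k^{tG}$, $I=k_{hG}$ and $\Lambda=H^*(G)$. There is a cofibre sequence
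$$I\xrightarrow{\ \mathrm{Nm}\ }R\longrightarrow T\xrightarrow{\ \partial\ }\Sigma I,$$
in which $R\to T$ is an $E_\infty$-map [NS, I.3]. The module $H^*(I)$ is the graded dual $\Lambda^\vee$. It is injective and concentrated in degrees $\le0$. The map $\partial$ is bijective on cohomology in negative degrees.

The next two lemmas are essentially known; compare [BKr] and [Gr]. They hold over any field of characteristic $p$.

**Lemma 4.1.** *For every $R$-module $M$, the map $[M,I]\to\operatorname{Hom}_\Lambda(H^*M,\Lambda^\vee)$ is bijective. In particular, $H^*\operatorname{End}_R(I)\cong\Lambda$.*

*Proof.* Both sides are cohomological functors of $M$ that take sums to products. They agree on the shifts of $R$. ∎

Let $x\in\Lambda$ be homogeneous of positive degree, even if $p$ is odd. Let $R/x$ be the cofibre of $x$, and let $J_x$ be the fibre of $R\to R[1/x]$. For a sequence $\mathbf x=(x_1,\dots,x_r)$ of such elements, put
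$$R/\mathbf x=\bigotimes_iR/x_i,\qquad J_{\mathbf x}=\bigotimes_iJ_{x_i}.$$
Since $J_x$ is a colimit of shifts of the $R/x^m$, the module $J_{\mathbf x}$ lies in the localising subcategory generated by $R/\mathbf x$.

**Lemma 4.2.**

1. *$R/\mathbf x\otimes T=0$ if and only if $\Lambda/(\mathbf x)$ is finite-dimensional.*
2. *$I\otimes T=0$. Thus $T$ is an idempotent $R$-algebra, and $[\Sigma^mI,T]=0$ for all $m$.*
3. *Suppose $\Lambda/(\mathbf x)$ is finite-dimensional, and let $B$ be an $E_\infty$-$R$-algebra. The space of $R$-algebra maps $T\to B$ is contractible if $R/\mathbf x\otimes B=0$, and is empty otherwise.*

*Proof.* (1) In $D^b(kG)$, let $V$ be the tensor product of the cones of the maps $x_i:\Sigma^{-|x_i|}k\to k$. Then $V^{hG}=R/\mathbf x$ and $V^{tG}=R/\mathbf x\otimes T$. Each $x_i^2$ acts as zero on $V$.

For every simple module $U$, the $\Lambda$-module $\operatorname{Ext}_{kG}^*(U,V)$ is finitely generated, by the Evens–Venkov theorem [Ev]. If $\Lambda/(\mathbf x)$ is finite-dimensional, so are these modules. The minimal injective resolution of $V$ is then bounded. Thus $V$ is perfect and $V^{tG}=0$.

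Conversely, if $V^{tG}=0$, then $R/\mathbf x\simeq V_{hG}$ has bounded cohomology. For any $M$, the module $H^*(M)/x$ embeds in $H^*(M\otimes R/x)$. By induction and Nakayama's lemma, the support of $H^*(R/\mathbf x)$ contains every homogeneous prime containing $\mathbf x$. So the only such prime is $\Lambda^{>0}$, and $\Lambda/(\mathbf x)$ is finite-dimensional.

(2) Choose $\mathbf x$ with $\Lambda/(\mathbf x)$ finite-dimensional. For degree reasons $I[1/x_i]=0$, so $J_{\mathbf x}\otimes I\simeq I$. By (1), $J_{\mathbf x}\otimes T=0$, so $J_{\mathbf x}\otimes I\simeq J_{\mathbf x}$. Hence $I\simeq J_{\mathbf x}$ and $I\otimes T=0$. The other assertions follow from the cofibre sequence and extension of scalars.

(3) If a map $T\to B$ exists, then $R/\mathbf x\otimes B=0$ by (1). Conversely, this vanishing gives $I\otimes B=0$, so $B\simeq T\otimes B$. The space of $R$-algebra maps $T\to B$ is the space of $B$-algebra maps $T\otimes B\to B$, which is then contractible. ∎

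### Total powers

Put $\mathbb PM=M^{\otimes p}$, with its $\pi$-action. This is a symmetric monoidal functor, and $\mathbb P(\Sigma^mM)\simeq\Sigma^{pm}\mathbb PM$ because we work over $k$. If $\pi$ acts trivially on $M$, then
$$H^m(M^{h\pi})=\prod_{j\ge0}w_j\cdot H^{m-j}(M).$$

Let $A$ be an $E_\infty$-$R$-algebra with multiplication $\mu:\mathbb PA\to A$. Regard $a\in H^m(A)$ as a map $\Sigma^{-m}R\to A$. Its total power is
$$\operatorname{St}(a)=\mu\circ\mathbb P(a)\in H^{pm}(A^{h\pi}).$$
If $Q_sa$ has excess $e$, then by definition it is a unit multiple of the $w_{(p-1)e}$-component of $\operatorname{St}(a)$. Similarly, $\beta Q_sa$ is a unit multiple of the $w_{(p-1)e-1}$-component. If $m<0$, all components have negative degree.

Let $\varepsilon\in H^{p-1}(\pi)$ be the Euler class of the reduced real regular representation. It is a non-zero multiple of a power of $t$. Multiplication by $\varepsilon$ therefore shifts components by $p-1$, up to units.

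**Lemma 4.3.** *Let $L$ be an idempotent $R$-algebra, with cofibre sequence $J\to R\to L\xrightarrow{\delta}\Sigma J$. Then $\mathbb PL\simeq L$ and $\mathbb PJ\simeq J$, with trivial actions. Under these equivalences, $\mathbb P(\delta):L\to\Sigma^pJ$ is $\varepsilon\delta$, up to a unit.*

*Proof.* Apply $\mathbb P$ to the diagram of pushout squares
$$\begin{array}{ccccc}J&\to&R&\to&0\\ \downarrow&&\downarrow&&\downarrow\\ 0&\to&L&\to&\Sigma J.\end{array}$$
Multiplication $\mathbb PL\to L$ is an equivariant equivalence under $R$. The left square therefore gives an equivariant map $\mathbb PJ\to J$ over $R$.

Since $J\otimes L=0$, the underlying map $J^{\otimes p}\to R$ is equivalent to $J\to R$, and $\operatorname{Map}(J,L)$ is contractible. So the lift $\mathbb PJ\to J$ is an equivalence, and the left square remains a pushout.

It follows that $\mathbb P(\delta)$ is $\delta$ followed by the map $\Sigma\mathbb PJ\to\mathbb P\Sigma J$ defined by the outer rectangle. This is the canonical suspension map, induced by the diagonal $S^1\to(S^1)^{\wedge p}$. Under the Thom isomorphism it is multiplication by $\varepsilon$. ∎

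**Proof of Theorem C.** The fibre of $R\to A$ has cohomology $\Lambda^\vee$, so it is equivalent to $I$ by Lemma 4.1. By Lemmas 4.1 and 4.2,
$$[I,R]\cong[I,I]=k.$$
Thus, for some $\lambda\in k$, there is a cofibre sequence
$$I\xrightarrow{\lambda\,\mathrm{Nm}}R\to A\xrightarrow{\partial'}\Sigma I.$$

Suppose $\lambda\ne0$. Then $A\simeq T$ as modules under $R$. By Lemma 4.2(3), the space of $R$-algebra maps $T\to A$ is contractible. Since $[\Sigma I,A]=0$, a module map $T\to A$ is determined up to homotopy by its restriction to $R$. So the algebra map is an equivalence.

Suppose $\lambda=0$. Then $\partial'$ has a section $\psi$. Consider the equivariant map
$$\Sigma^pI\simeq\mathbb P(\Sigma I)\xrightarrow{\mathbb P\psi}\mathbb PA\xrightarrow{\mu}A\xrightarrow{\partial'}\Sigma I.$$
Its source and target have trivial action, by Lemma 4.3. It is therefore an element of
$$\prod_{j\ge0}w_j\cdot H^{1-p-j}\operatorname{End}_R(I),$$
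which is zero by Lemma 4.1. Every class $a$ of negative degree equals $\psi\partial'a$. Hence $\partial'\operatorname{St}(a)=0$. As $\partial'$ is injective in negative degrees, $\operatorname{St}(a)=0$. This proves the dichotomy.

Finally, Langer's algebra is $A=\operatorname{Hom}_{kG}(\widehat P,k)$ for a complete resolution $\widehat P$. His $E_\infty$-operad acts through an operad of $G$-maps from $\widehat P$ to its completed tensor powers. By its definition [La, §2.3], the components
$$\widehat P_i\to\widehat P_{s_1}\otimes_k\dots\otimes_k\widehat P_{s_j}$$
of these maps vanish when $i<0$ and all $s_l\ge0$.

So the operad acts $G$-equivariantly on $\operatorname{Hom}_k(\widehat P,k)$, and $Y=\operatorname{Hom}_k(\widehat P_{\ge0},k)$ is a subalgebra. The unit $k\to Y$ is an injective resolution. Therefore
$$Y^G\to Y^{hG}\leftarrow k^{hG}$$
are equivalences of $E_\infty$-algebras. The inclusion $Y^G\subset A$ induces the usual map $H^*(G)\to\hat H^*(G)$, so the dichotomy applies to $A$. By Theorem B its operations in negative degrees are not all zero. Hence $A\simeq k^{tG}$. ∎

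## 5. Proof of Theorem D

By Theorem C we may compute in $T$. Let $a\in\hat H^{-1-n}(G)$, and choose a homogeneous regular sequence $x_1,\dots,x_d$ in $\Lambda^{>0}$. After replacing the $x_i$ by powers, we may assume that their degrees exceed $n$. Then each $x_i$ annihilates $\partial a\in H^{-n}(I)$.

Tensor together the boundary maps $R[1/x_i]\to\Sigma J_{x_i}$ to obtain
$$\delta:R[1/(x_1\cdots x_d)]\longrightarrow M:=\bigotimes_i\Sigma J_{x_i}.$$
Since the sequence is regular, its Čech complex has cohomology only at the top. Thus $\delta$ identifies $H^*(M)$ with
$$\Lambda[1/(x_1\cdots x_d)]\Big/\sum_i\Lambda[1/(x_1\cdots\widehat{x_i}\cdots x_d)].$$
Put $\zeta=1/(x_1\cdots x_d)$. By regularity, the annihilator of $\delta\zeta$ is exactly $(x_1,\dots,x_d)$.

So $\delta\zeta\mapsto\partial a$ defines a homogeneous module map on the submodule generated by $\delta\zeta$. It extends to $H^*(M)$ because $\Lambda^\vee$ is injective. By Lemma 4.1, the extension is induced by a map $f$ from $M$ to a shift of $I$. Suppressing shifts, we have
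$$\partial\circ a=f\circ\delta\circ\zeta.$$

Apply $\mathbb P$. Use Lemma 4.3 once for $\partial$, and once for each of the $d$ tensor factors of $\delta$. Up to a unit, this gives
$$\varepsilon\cdot\partial\operatorname{St}(a)=\varepsilon^d\cdot\big(\mathbb P(f)\circ\delta\circ\mathbb P(\zeta)\big)\qquad\text{in }H^*(I^{h\pi}).$$
Hence the $w_j$-component of $\partial\operatorname{St}(a)$ vanishes for $j<(p-1)(d-1)$. Since $\partial$ is injective in negative degrees, the same holds for $\operatorname{St}(a)$. Taking $j=(p-1)e$ and $j=(p-1)e-1$ gives the two assertions. ∎

The bound for $Q_s$ is attained for every $d$, by $G=(C_p)^d$. Under Langer's Künneth isomorphism [La, 1.6], the class $v^{-1}\otimes\dots\otimes v^{-1}$ has non-zero $Q_d$, and this operation has excess $d-1$.

## 6. Proof of Theorem E

Now let $k=\overline{\mathbb F}_p$ and write $k^X=C^*(X;k)$. Mapping spaces between algebras are taken in $E_\infty$-$k$-algebras. We use three results from [Man].

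**(M1)** If $X$ is connected, nilpotent, $p$-complete and of finite $p$-type, then $X\to\operatorname{Map}(k^X,k)$ is an equivalence. Taking limits gives $\operatorname{Map}(Y,X)\simeq\operatorname{Map}(k^X,k^Y)$ for every space $Y$.

**(M2)** Let $K_m=K(\mathbb Z/p,m)$ with $m\ge1$, and let $\mathcal F_m$ be the free $E_\infty$-algebra on a class $x$ of degree $m$. Then $k^{K_m}$ is the pushout of the augmentation $\mathcal F_m\to k$ along the endomorphism $x\mapsto x-Q_0x$ of $\mathcal F_m$. Mandell writes $P^0$ for $Q_0$.

**(M3)** (Eilenberg–Moore.) Let $X$ be connected with mod $p$ homology of finite type, and let $X'$ be the homotopy fibre of a map $X\to K_m$ with $m\ge2$. Then $k^{X'}\simeq k^X\otimes_{k^{K_m}}k$.

**Lemma 6.1.** *Let $A\to A'$ be a map of $E_\infty$-$k$-algebras that is bijective on $H^n$ for all $n\ge0$. Let $X$ be a connected space whose homotopy groups are finite $p$-groups. Then*
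$$\operatorname{Map}(k^X,A)\to\operatorname{Map}(k^X,A')$$
*is an equivalence.*

*Proof.* Put $Z_m(A)=\operatorname{Map}(k^{K_m},A)$. By (M2), this is the fibre over zero of a pointed self-map of $\operatorname{Map}(\mathcal F_m,A)$. The $i$-th homotopy group of the latter space is $H^{m-i}(A)$.

The self-map induces $1-Q_0$ on this group. To see this, represent an element by $a\otimes\iota\in H^m(A\otimes_k k^{S^i})$, where $\iota$ generates $\tilde H^i(S^i;\mathbb F_p)$. The Cartan formula gives $Q_0(a\otimes\iota)=Q_0(a)\otimes\iota$.

For $i\ge1$ we obtain natural exact sequences
$$0\to\operatorname{coker}\big(1-Q_0\mid H^{m-i-1}A\big)\to\pi_iZ_m(A)\to\ker\big(1-Q_0\mid H^{m-i}A\big)\to0.$$
In negative degrees $Q_0$ has negative excess, so $1-Q_0$ is the identity. The outer terms therefore depend only on $H^{\ge0}(A)$. Hence $\Omega Z_m(A)\to\Omega Z_m(A')$ is an equivalence for every $m$. By (M3), $Z_m\simeq\Omega Z_{m+1}$. This proves the lemma for $X=K_m$.

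In general, $X$ is nilpotent, since a finite $p$-group acts nilpotently on a finite $p$-group. Its Postnikov tower refines to a tower $(X_l)$ in which $X_0$ is a point and $X_{l+1}$ is the fibre of a map $X_l\to K_{m_l}$. Here $m_l\ge2$, and each value of $m_l$ occurs only finitely often.

Thus $k^X\simeq\operatorname{colim}_lk^{X_l}$, and each step is a pushout as in (M3). Mapping spaces out of these colimits are limits, so the general case follows. ∎

**Proof of Theorem E.** The space $X=BG^\wedge_p$ is $p$-complete and has the mod $p$ cohomology of $BG$. Its homotopy groups are finite $p$-groups [BK, VII.4]. Since $p$ divides $|G'|$, the map $k^{hG'}\to k^{tG'}$ is bijective on $H^{\ge0}$. By Lemma 6.1 and (M1),
$$\operatorname{Map}(k^{hG},k^{tG'})\simeq\operatorname{Map}(k^{hG},k^{hG'})\simeq\operatorname{Map}\big((BG')^\wedge_p,BG^\wedge_p\big). \tag{8}$$

Choose a homogeneous system of parameters $\mathbf x$ of $H^*(G)$. By Lemma 4.2(3), every fibre of the restriction map
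$$\operatorname{Map}(k^{tG},k^{tG'})\to\operatorname{Map}(k^{hG},k^{tG'})$$
is empty or contractible. So this map is an inclusion of components. The component corresponding to $f$ under (8) lies in the image exactly when
$$(k^{hG'}/f^*\mathbf x)\otimes_{k^{hG'}}k^{tG'}=0.$$
By Lemma 4.2(1) for $G'$, this means that $H^*(G')/(f^*\mathbf x)$ is finite-dimensional. By the graded Nakayama lemma, that holds exactly when $f$ is a monomorphism. This proves the main assertion. The correspondence respects composition, because extensions are unique.

(1) If $k^{tG}\to k^{tG'}$ is an equivalence, the corresponding $f$ is a mod $p$ cohomology isomorphism between $p$-complete spaces. Hence $f$ is an equivalence. An equivalence of Tate algebras over $\mathbb F_p$ gives one over $k$, since $k\otimes_{\mathbb F_p}\mathbb F_p^{tG}\simeq k^{tG}$.

Conversely, an equivalence of $p$-completed classifying spaces gives an equivalence of cochain algebras over either field. By Lemma 4.2, it and its inverse extend to inverse equivalences of the Tate algebras.

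Finally, $BG^\wedge_p\simeq(BG')^\wedge_p$ if and only if the $p$-fusion systems are isomorphic. This is the Martino–Priddy conjecture, whose proof was completed by Oliver [O1, O2].

(2) For $p$-groups the classifying spaces are already $p$-complete, and
$$\operatorname{Map}(BG',BG)\simeq\coprod_{[\rho:G'\to G]}BC_G(\rho G').$$
If $\rho$ is injective, then $B\rho$ is a monomorphism by the Evens–Venkov theorem. Otherwise $\ker\rho$ contains a subgroup $C_p$. If $B\rho$ were a monomorphism, $H^*(C_p)$ would be finitely generated over $H^*(G)$, which acts on it through $k$. This is impossible. ∎

For a $p$-group, the stable module $\infty$-category of $kG$ is symmetric monoidally equivalent to the $\infty$-category of $k^{tG}$-modules [Mat, Theorem 2.30]. So Theorem E also shows that this $k$-linear symmetric monoidal $\infty$-category determines the $p$-group.
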